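\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the\\ Optimal Causation Entropy Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many methods for reconstructing a network from time series look for a small
set of nodes that best predicts a given target. The optimal causation entropy
principle of Sun, Taylor, and Bollt justifies this search: in a faithful Markov
process, the causal parents are the least set of nodes with maximal causation
entropy. Here we give a short, self-contained proof of all three parts of their
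theorem, for an arbitrary set of target nodes. Its only analytic ingredient is
the inequality $\log z\le z-1$, used once to bound the gain from a single
missing parent by the integral of a square. The principle then follows by
inspecting a maximizer. No use is made of Jensen's inequality or its equality
case, the chain rule, or the calculus of conditional independence. We also show
that the two properties of the process used in the proof are necessary for the
conclusion.
\end{abstract}

\section{Introduction}
In neuroscience, genetics, and climate science, the states of the components of
a system are often easier to record than the links between them. This has led
to a long line of work on inferring links from prediction. Granger
\cite{Granger} proposed to call one process a cause of another when its past
improves the forecast of the other beyond what the remaining information
allows. Schreiber's transfer entropy \cite{Schreiber} measures such an
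improvement for a pair of processes without assuming a linear model. Causation
entropy, introduced by Sun and Bollt \cite{SB}, permits conditioning on any set
of nodes, and so can separate direct from indirect influence.

The basic theorem about this statistic is due to Sun, Taylor, and Bollt
\cite[\S2.4]{STB}. It gives two tests for whether a node is a causal parent,
a rule for discarding candidates, and a description of the parent set as the
least maximizer of causation entropy. It underlies later applications and
software \cite{SCB,SFB}. The original proof starts from Jensen's inequality and
its equality case, derives four auxiliary properties of causation entropy
between sets of nodes, and then identifies the intersection of the maximizers
by two inclusions, one of them by contradiction.

Closely related results concern the Markov boundary of a single variable
\cite{Pearl}. Yu, Liu, and Li \cite[\S4.2]{YLL} show for discrete variables that
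the boundary maximizes mutual information. They use the chain rule, the equality
case for conditional mutual information, and a case distinction on the position
of the candidate set. Nguyen et al.\ \cite[Theorem~2]{NDHN} deduce a conditional
entropy version from a mutual information theorem of this kind. Wang and Wang
\cite{WW} characterize when the boundary is unique, and Quinn, Kiyavash, and
Coleman \cite{QKC} recover minimal parent sets from directed information.

In this paper we prove the theorem of \cite{STB} from first principles, with
two simplifications. First, the gain from a missing parent is bounded below by
the integral of a square, so there is no equality case to analyze. The bound is
the classical comparison of relative entropy with Hellinger distance
\cite[\S2.4]{Tsybakov}, which we derive in one display. Second, we use an
extremal argument: a maximizer cannot miss a parent, and all sets that miss no
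parent tie. This finds every maximizer at once, and it requires an inequality
only for the addition of one node. The complete proof is in
Section~\ref{sec:proof}.

\section{Network Process and the Optimal Causation Entropy Principle}
We work in the setting of \cite{STB}. The nodes form the set
$\V=\{1,\dots,n\}$, and $A_{ij}$ is the weight of the link $j\to i$. The states
$X^{(i)}_t\in\mathbb{R}^d$ form a stationary process obeying
\begin{equation}\label{eq:model}
X^{(i)}_{t+1}=f_i\big(A_{i1}X^{(1)}_t,\dots,A_{in}X^{(n)}_t,\xi^{(i)}_{t+1}\big),
\end{equation}
where $\xi^{(i)}_{t+1}$ is noise. The \emph{causal parents} of a node $i$ and of
a set $I\subset\V$ are
\[
N_i=\{j: A_{ij}\neq0\},\qquad N_I=\bigcup_{i\in I}N_i .
\]
We write $X^{(K)}_t=(X^{(k)}_t)_{k\in K}$ and $X_t=X^{(\V)}_t$. The symbol
$\subset$ allows equality, and $K+j$ and $K-j$ stand for $K\cup\{j\}$ and
$K\setminus\{j\}$.

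\subsection{Conditional Densities and Causation Entropy}
Fix a target set $I\subset\V$, and put $Y=X^{(I)}_{t+1}$ and $N=N_I$. For
$K\subset\V$ define
\begin{equation}\label{eq:H}
p_K(y)=p\big(y\mid X^{(K)}_t\big),\qquad
H(K)=h\big(Y\mid X^{(K)}_t\big)=-\E\log p_K(Y).
\end{equation}
Thus $p_K$ is the conditional density of $Y$. It is a random density, determined
by $X^{(K)}_t$. Two such densities are called equal if, almost surely, they
agree for almost every $y$. For discrete states, read sums for integrals.

\begin{definition}[Causation Entropy \cite{SB,STB}]
For $J,K\subset\V$, set
\begin{equation}\label{eq:C}
C_{J\to I|K}=H(K)-H(K\cup J),\qquad C_{J\to I}=H(\varnothing)-H(J).
\end{equation}
A singleton $J=\{j\}$ is written $j$.
\end{definition}

As this definition presupposes, the densities $p_K$ exist and the entropies
$H(K)$ are finite. In particular, $0<p_K(Y)<\infty$ almost surely.

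\subsection{Markov Assumptions}
The theorem rests on three conditions \cite[\S2.2]{STB}.
\begin{enumerate}[(1)]
\item \emph{Temporal condition.} The process $(X_t)$ is a time-homogeneous
Markov chain.
\item \emph{Spatial condition.} The target depends on the current state only
through its parents: $p_{\V}=p_N$.
\item \emph{Faithfulness.} For each node $i$ and all $K,L\subset\V$ with
$K\cap N_i\neq L\cap N_i$,
\[
p\big(X^{(i)}_{t+1}\mid X^{(K)}_t\big)\neq p\big(X^{(i)}_{t+1}\mid X^{(L)}_t\big).
\]
\end{enumerate}
Condition (1) plays no part in the proof, which concerns a single time step.

\begin{remark}\label{rem:joint}
In \cite{STB} the spatial condition is listed for single nodes, and is then
applied to the set $I$ in the form (2). The two agree when $|I|=1$. For any $I$,
condition (2) follows from Eq.~\eqref{eq:model} under the usual convention that
the noise vector $\xi_{t+1}$ is independent of $X_t$, because $Y$ is a function
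of $X^{(N)}_t$ and $\xi_{t+1}$. Appendix~\ref{app} shows that the conclusion of
the theorem itself implies (2). Writing the condition in this form therefore
loses no case in which the theorem is true.
\end{remark}

\subsection{Two Properties of Conditional Entropy and the Proof of the
Principle}\label{sec:proof}
The following lemma contains all the probability that is needed. Its two parts
are special cases of the ``no false positive'' and ``true positive'' properties
of \cite{STB}, and we prove them directly.

\begin{lemma}[Complete and incomplete sets]\label{lem}
Assume conditions {\rm(2)} and {\rm(3)}, and let $K\subset\V$.
\begin{enumerate}[\rm(i)]
\item {\rm(No parent missing)} If $N\subset K$, then $H(K)=H(N)$.
\item {\rm(A parent missing)} If $j\in N\setminus K$, then $H(K+j)<H(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (2), the conditional density of $Y$ given all of $X_t$ is $p_N$. This is
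a function of $X^{(K)}_t$, so averaging over the other coordinates leaves it
unchanged. Hence $p_K=p_N$ and $H(K)=H(N)$.

(ii) Let $L=K+j$, and choose $i\in I$ with $j\in N_i$. By (3), the marginals of
$p_K$ and $p_L$ for node $i$ differ, so $p_K\neq p_L$. Given $X^{(L)}_t$, both
densities are fixed and $Y$ has density $p_L$. Since
$-\log z=-2\log\sqrt z\ge2-2\sqrt z$,
\begin{equation}\label{eq:square}
\begin{aligned}
H(K)-H(L)&=-\E\log\frac{p_K(Y)}{p_L(Y)}
\;\ge\;2-2\,\E\sqrt{\frac{p_K(Y)}{p_L(Y)}}\\
&=2-2\,\E\int\sqrt{p_Kp_L}\,dy
\;=\;\E\int\big(\sqrt{p_K}-\sqrt{p_L}\big)^2dy .
\end{aligned}
\end{equation}
The last expression is positive because $p_K\ne p_L$.
\end{proof}

\begin{theorem}[Optimal causation entropy principle \cite{STB}]\label{thm}
Assume conditions {\rm(1)--(3)} for the target set $I\subset\V$, and let
$j\in\V$.
\begin{enumerate}[\rm(a)]
\item {\rm(Direct inference)} The following statements are equivalent:
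\begin{enumerate}
\item[\rm(a1)] $j\in N_I$;
\item[\rm(a2)] $C_{j\to I|K-j}>0$ for every $K\subset\V$;
\item[\rm(a3)] $C_{j\to I|K-j}>0$ for some $K\supset N_I$.
\end{enumerate}
\item {\rm(Partial conditioning removal)} If $C_{j\to I|K-j}=0$ for some
$K\subset\V$, then $j\notin N_I$.
\item {\rm(Optimality)} The family $\mathcal K$ of maximizers of
$K\mapsto C_{K\to I}$ is
\[
\mathcal K=\{K: N_I\subset K\subset\V\}.
\]
In particular, $N_I=\bigcap_{K\in\mathcal K}K$, and $N_I$ is the unique smallest
member of $\mathcal K$, both by inclusion and by cardinality.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition, $C_{j\to I|K-j}=H(K-j)-H(K+j)$. If $j\in N$, this is positive for
every $K$ by (ii). If $j\notin N$ and $K\supset N$, it is zero by (i). Together
with the trivial implication (a2)$\Rightarrow$(a3), this proves (a) and (b).

The members of $\mathcal K$ are the minimizers of $H$, and one exists because
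$\V$ is finite. By (ii), every minimizer contains $N$. By (i), all sets
containing $N$ have the same value of $H$, so all of them are minimizers. This
proves (c).
\end{proof}

\subsection{Consequence for Computational Inference}
The same lemma gives the correctness of the discovery and removal algorithms
of \cite[\S2.5]{STB}. They have the grow--shrink form of \cite{MT,TAS}, and the
argument below is the usual one for such procedures.

\begin{corollary}[Discovery and removal]
Assume conditions {\rm(2)} and {\rm(3)}. Starting from $K=\varnothing$, add any
node $j$ with $C_{j\to I|K}>0$, and repeat until there is none. Then visit each
member $j$ of $K$ once, deleting it if $C_{j\to I|K-j}=0$ for the current $K$.
The final set is $N_I$.
\end{corollary}

\begin{proof}
The first stage ends after at most $n$ additions, and then $K\supset N$ by (ii).
In the second stage no parent is deleted, again by (ii). Hence $K\supset N$
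throughout, and every other node is deleted by (i).
\end{proof}

\section{Application to a Gaussian Process}
Lemma~\ref{lem} says nothing about adding a non-parent to a set that still
misses a parent, and the proof of Theorem~\ref{thm} never considers that move.
A small example shows why it is best avoided.

Take the directed tree with links $1\to2$, $1\to3$, and $2\to4$, all of weight
one. Let $X_{t+1}=AX_t+\xi_{t+1}$ with independent standard normal noise. For
$I=\{4\}$ we have $N=\{2\}$ and
\[
Y=X^{(2)}_t+\xi^{(4)}_{t+1},\qquad
X^{(2)}_t=\xi^{(1)}_{t-1}+\xi^{(2)}_t,\qquad
X^{(3)}_t=\xi^{(1)}_{t-1}+\xi^{(3)}_t .
\]
The pair $(X^{(1)}_t,X^{(4)}_t)$ is independent of these three variables.
Therefore $H(K)=\frac12\log(2\pi e\,v_K)$, where the conditional variance of $Y$
is
\begin{equation}
v_K=\begin{cases}
1,& 2\in K,\\
5/2,& 2\notin K,\ 3\in K,\\
3,& 2\notin K,\ 3\notin K.
\end{cases}
\end{equation}
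For targets $2$ and $3$ the conditional variance is $1$ if $1\in K$ and $2$
otherwise, so the process is faithful.

The minimizers of $H$ are exactly the sets containing node $2$, as the theorem
asserts. Among the other sets, adding the non-parent $3$ lowers $H$, while adding
the non-parent $1$ does not. In particular, $p_K\neq p_{K\cap N}$ for $K=\{3\}$.
The identity $p_K=p_{K\cap N}$ appears as an intermediate step in the proof of
the ``true positive'' property in the version of \cite{STB} on arXiv. It is not
needed, since Lemma~\ref{lem}(ii) compares $K$ with $K+j$ directly.

\section{Discussion and Conclusion}
The three parts of the optimal causation entropy theorem follow from two facts:
conditional entropy is constant on the sets that contain every parent, and it
drops whenever a missing parent is added. The first fact is the spatial
condition. The second is faithfulness combined with the single estimate
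\eqref{eq:square}. The theorem is that of \cite{STB} and the estimate is
classical. What is contributed here is the shorter route from one to the other,
with the passage from single nodes to target sets made explicit.

The deduction of Theorem~\ref{thm} from Lemma~\ref{lem} involves no probability.
It applies to any real-valued score on subsets of $\V$ with properties (i) and
(ii). Like the original, the result concerns exact entropies, and it does not
address their estimation from finite data.

\appendix
\section{Necessity of the Assumptions Used}\label{app}
The proof used two properties of the process:
\begin{equation}\label{eq:used}
p_{\V}=p_N,\qquad\text{and}\qquad p_K\neq p_{K+j}\ \text{ for all }K
\text{ and all }j\in N\setminus K .
\end{equation}
Both follow from the conclusion of Theorem~\ref{thm}. The second follows from
(a), since equal densities give equal entropies. For the first, note that the
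derivation of Eq.~\eqref{eq:square} is valid for any $K\subset L$, without
conditions (1)--(3). If $N$ maximizes causation entropy, then $H(N)\le H(\V)$,
and Eq.~\eqref{eq:square} with $K=N$ and $L=\V$ forces $p_N=p_{\V}$. Thus
\eqref{eq:used} is equivalent to the conclusion of the theorem.

If the noise vector is allowed to depend on the past, the spatial condition for
single nodes does not imply (2). The following process is due to Eichler
\cite[\S3.4]{Eichler}, who used it to separate Markov properties of time series.
Let $U_t,U'_t,W_t$, $t\in\mathbb Z$, be independent standard normal variables.
Put $\rho_t=1/2$ if $|W_{t-1}|>1$ and $\rho_t=0$ otherwise, and set
\[
X^{(1)}_t=U_t,\qquad
X^{(2)}_t=\rho_tU_t+\sqrt{1-\rho_t^2}\;U'_t,\qquad
X^{(3)}_t=W_t .
\]
This is a stationary Markov chain of the form \eqref{eq:model} with $A=0$ and
$\xi_t=X_t$. Each coordinate of $X_{t+1}$, taken alone, is standard normal and
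independent of the past. So the spatial condition holds for single nodes, and
faithfulness is vacuous.

Now take $I=\{1,2\}$, so that $N=\varnothing$. Every $p_K$ is a mixture of two
fixed nondegenerate normal densities, so all the entropies are finite. The
conditional correlation of the two targets depends on $X^{(3)}_t$. Hence
$p_{\{3\}}\neq p_\varnothing$, and Eq.~\eqref{eq:square} gives $C_{3\to I}>0$.
Parts (a) and (c) both fail. For a set of targets, the spatial condition must
therefore be understood jointly, as in Remark~\ref{rem:joint}.

\end{document}
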